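# Tensor factorizations of blocks of Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

Over a field containing a primitive $m$-th root of unity, Clifford theory reduces the representation theory of $C_m\wr\mathfrak S_r$ to that of the Young subgroups of $\mathfrak S_r$. Du and Rui [DR, (4.14)], extending work of Dipper and James [DJ] for $m=2$, showed that this reduction survives in the Ariki–Koike algebra $\mathbf H=\mathbf H^r(q;u_1,\dots,u_m)$ when the parameters are far apart. Dipper and Mathas [DM] proved the following more general form. Let $\Pi=(\Pi_1,\dots,\Pi_l)$ be a set partition of $\{1,\dots,m\}$, and write $a\nsim b$ if $a$ and $b$ lie in different parts. For a composition $\mathbf n=(n_1,\dots,n_l)$ of $r$, put $\mathbf H_{\mathbf n}=\bigotimes_j\mathbf H^{n_j}(q;u_a,\ a\in\Pi_j)$. Then

$$\mathbf H\ \overset{\rm Morita}{\sim}\ \bigoplus_{\mathbf n}\mathbf H_{\mathbf n}\qquad\text{if}\qquad f_\Pi=\prod_{a<b,\ a\nsim b}\ \prod_{|k|<r}(q^ku_a-u_b)\ \text{ is a unit.}\tag{1}$$

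The theorem of Du and Rui is the case where all parts are singletons.

This paper determines what remains of (1) when $f_\Pi$ is not a unit, and whether the resulting pieces can be factored any further.

For the first question, we construct a homomorphism from $\mathbf H$ to a direct sum of matrix algebras over the $\mathbf H_{\mathbf n}$. It exists over every commutative ring and for all parameters, and a central element with explicit eigenvalues kills its kernel and cokernel (Theorem (1.4)). This gives a necessary and sufficient condition, in terms of hook lengths, for a single block to split along $\Pi$ (Theorem (2.4)). It also shows that the hypothesis in (1) is necessary, even for a derived equivalence (Corollary (2.5)).

The main result, Theorem (4.5), concerns the second question. Let $B$ be a block over an algebraically closed field of characteristic $p$, with $q\neq1$ and all $u_a\ne0$. Split $B$ along the finest possible $\Pi$. One explicit family of factors splits once more, although its parameters are all equal. After this step we have

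$$B\ \overset{\rm Morita}{\sim}\ C_1\otimes\cdots\otimes C_s,\tag{2}$$

where the $C_j$ are non-simple blocks of Ariki–Koike algebras. *If $p=0$ or $p$ exceeds the defect of $B$, then every factorization of $B$, up to Morita equivalence, as a tensor product of arbitrary finite-dimensional algebras is obtained by grouping the $C_j$. Moreover, no $C_j$ is derived equivalent to a tensor product of two non-simple algebras.*

Without a restriction on $p$, this statement is false for every prime $p$ (Proposition (5.2)). We do not classify the additional factorizations in small characteristic, and we make no uniqueness claim when $q=1$ or some $u_a=0$.

The central element is constructed in §1, and the block criterion is proved in §2. In §3, vertex operators are used to compute top powers of central elements of lowest positive degree. The linear factors of the resulting polynomials obstruct tensor decompositions, and this proves the main theorem in §4. Examples are given in §5.

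Several earlier results are close to §§1–2. Under the separation condition, isomorphisms with sums of matrix algebras appear in [HS] and [SW]. Hu and Mathas [HM] related the central elements of Dipper–James type to quotients of Schur elements. Ariki, Hudak, Song and Wang [AHSW] factor cyclotomic KLR algebras whose content has disconnected support. Sections 3–5, and the implication (e)⇒(c) of (2.4), use the description of the centre in the recent preprint [HMSW] of Hu, Mathas, Shi and Webster.

Below, $R$ is a commutative ring in which $q$ is invertible, and $F$ is a field of characteristic $p\ge0$. All equivalences are linear over the ground ring.

## 1. A central element

The algebra $\mathbf H$ is free of rank $m^rr!$ over $R$ [AK]. It is cellular, with Specht modules $S^{\boldsymbol\lambda}$ indexed by the $m$-partitions $\boldsymbol\lambda$ of $r$ [DJM]. Let $\boldsymbol\lambda_j$ consist of the components of $\boldsymbol\lambda$ indexed by $\Pi_j$. For a node $x=(i,j)$ of $\lambda^{(a)}$, define

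$$h_{ab}(x)=\lambda^{(a)}_i-i+(\lambda^{(b)})'_j-j+1,\qquad f_\Pi(\boldsymbol\lambda)=\prod_{a\nsim b}\ \prod_{x\in\lambda^{(a)}}\big(q^{h_{ab}(x)}u_a-u_b\big).\tag{1.1}$$

The first product is over ordered pairs. We always have $|h_{ab}(x)|<r$, and all these values occur for $\lambda^{(a)}=(r)$ or $(1^r)$. Hence, over a field,

$$f_\Pi\neq0\iff f_\Pi(\boldsymbol\lambda)\ne0\ \text{ for all }\boldsymbol\lambda.\tag{1.2}$$

Let $\mathcal A$ be the subalgebra of the affine Hecke algebra of $GL_r$ with basis $L_1^{c_1}\cdots L_r^{c_r}T_w$, where $c_i\geq0$ and $w\in\mathfrak S_r$. Then $\mathbf H$ is the quotient of $\mathcal A$ by the relation $\prod_a(L_1-u_a)=0$. The parabolic subalgebra $\mathcal A_{\mathbf n}$ maps onto $\mathbf H_{\mathbf n}$, and

$$M_{\mathbf n}=\mathcal A\otimes_{\mathcal A_{\mathbf n}}\mathbf H_{\mathbf n}$$

is a free right $\mathbf H_{\mathbf n}$-module of rank $\binom r{\mathbf n}=r!/\prod_j n_j!$. Put

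$$\widetilde{\mathbf H}=\bigoplus_{\mathbf n}\operatorname{End}_{\mathbf H_{\mathbf n}}(M_{\mathbf n})\cong\bigoplus_{\mathbf n}\operatorname{Mat}_{\binom r{\mathbf n}}(\mathbf H_{\mathbf n}).$$

This algebra also has rank $m^rr!$. Its cell modules are $\widetilde S^{\boldsymbol\lambda}=M_{\mathbf n}\otimes_{\mathbf H_{\mathbf n}}\bigotimes_jS^{\boldsymbol\lambda_j}$, where $n_j=|\boldsymbol\lambda_j|$.

Let $\mathcal R=\mathbb Z[q^{\pm1},u_1,\dots,u_m]$ be the generic ground ring, and let $K$ be its field of fractions.

**(1.3) Lemma.** *The action of $\mathcal A$ induces a homomorphism $\rho:\mathbf H\to\widetilde{\mathbf H}$. Over $K$ it is an isomorphism. Over any field, the $\mathbf H$-modules $\widetilde S^{\boldsymbol\lambda}$ and $S^{\boldsymbol\lambda}$ have the same composition factors.*

*Proof.* The residue of a node $(i,j)$ of $\lambda^{(a)}$ is $q^{j-i}u_a$. The algebra $\mathbf H_K$ is split semisimple, and the joint eigenvalues of $L_1,\dots,L_r$ on $S_K^{\boldsymbol\lambda}$ are the residue sequences of the standard $\boldsymbol\lambda$-tableaux. Distinct standard tableaux, of any shapes, have distinct sequences [AK].

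The joint generalized eigenvalues on an induced module are the shuffles of those on its factors. On $\widetilde S^{\boldsymbol\lambda}_K$ they are therefore the residue sequences of the standard $\boldsymbol\lambda$-tableaux, each occurring once. So $L_1$ is diagonalizable with eigenvalues among the $u_a$, and $\widetilde S^{\boldsymbol\lambda}_K$ is an $\mathbf H_K$-module isomorphic to $S_K^{\boldsymbol\lambda}$.

Thus the cyclotomic relation holds on $M_{\mathbf n}$ over $K$, hence over $\mathcal R$, and hence over any $R$. The map $\rho_K$ is injective, so it is bijective. The last assertion follows from the Brauer–Nesbitt theorem, since the two modules are specializations of free $\mathcal R$-forms of one $\mathbf H_K$-module. ∎

**(1.4) Theorem.** *Over any $R$, there are a central element $z\in\mathbf H$, with $\rho(z)$ central in $\widetilde{\mathbf H}$, and an $\mathbf H$-bimodule map $\sigma:\widetilde{\mathbf H}\to\mathbf H$ such that:*

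(a) *$\sigma\rho$ is multiplication by $z$, and $\rho\sigma$ is multiplication by $\rho(z)$;*

(b) *$z$ acts on $S^{\boldsymbol\lambda}$ by $\pm q^{c}f_\Pi(\boldsymbol\lambda)$, for some integer $c=c(\boldsymbol\lambda)$.*

*In particular, $\rho$ induces an isomorphism $\mathbf H[z^{-1}]\cong\widetilde{\mathbf H}[\rho(z)^{-1}]$.*

*Proof.* By base change we may take $R=\mathcal R$, so that $\mathbf H\subset\widetilde{\mathbf H}\subset\mathbf H_K$. We shall find a central $z\in\mathbf H_K$ satisfying (b) and $z\widetilde{\mathbf H}\subset\mathbf H$. Then $\sigma$ is multiplication by $z$.

Put $\mathcal R'=\mathcal R[u_1^{-1},\dots,u_m^{-1}]$. The algebra $\mathbf H_{\mathcal R'}$ has a symmetrizing form $\tau=\sum\chi_{\boldsymbol\lambda}/s_{\boldsymbol\lambda}$ [MM]. By [CJ1, §3], up to a sign and a power of $q$,

$$s_{\boldsymbol\lambda}=(q-1)^{-r}\prod_{a,b}\ \prod_{x\in\lambda^{(a)}}\big(q^{h_{ab}(x)}u_au_b^{-1}-1\big).$$

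The matrix trace and the forms on the tensor factors give a form $\tilde\tau:\widetilde{\mathbf H}_{\mathcal R'}\to\mathcal R'$ with Schur elements $\prod_js_{\boldsymbol\lambda_j}$. Let $z'\in\mathbf H_K$ be the central element acting on $S_K^{\boldsymbol\lambda}$ by $s_{\boldsymbol\lambda}/\prod_js_{\boldsymbol\lambda_j}$. For $x\in\widetilde{\mathbf H}_{\mathcal R'}$ we have

$$\tau(z'x\,\mathbf H_{\mathcal R'})=\tilde\tau(x\,\mathbf H_{\mathcal R'})\subset\mathcal R'.$$

As $\mathbf H_{\mathcal R'}$ is self-dual under $\tau$, it follows that $z'x\in\mathbf H_{\mathcal R'}$. Define $z$ by multiplying the $\mathbf n$-component of $z'$ by $\prod_j\prod_{b\notin\Pi_j}u_b^{n_j}$. Then (b) holds, and $z\widetilde{\mathbf H}\subset\mathbf H_{\mathcal R'}$.

It remains to remove the denominators $u_a$. Let $\mathcal R_a$ be the localization of $\mathcal R$ at the prime $(u_a)$. Over its residue field, $\mathbf H$ is semisimple by Ariki's criterion (see [DR, (5.2)]). So $\mathbf H_{\mathcal R_a}$ is a maximal order. It therefore equals $\widetilde{\mathbf H}_{\mathcal R_a}$, and it contains the central element $z$, whose eigenvalues lie in $\mathcal R$. Since $\mathbf H$ is free and $\mathcal R=\mathcal R'\cap\bigcap_a\mathcal R_a$, we obtain $z\widetilde{\mathbf H}\subset\mathbf H$. ∎

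## 2. Splitting a block

We now work over $F$. Let $\operatorname{Par}(B)$ be the set of multipartitions in a block $B$. Members of $\operatorname{Par}(B)$ have the same multiset of residues. Conversely, by [LM], two multipartitions with the same multiset of residues lie in one block, provided that each component $a$ in which they differ satisfies one of the following:

* $q\ne1$ and $u_a\neq0$;
* $u_a=u_b$ for some $b\ne a$.

Call the parameters *regular* if $q\neq1$ and all $u_a\neq0$. In that case, the *defect* $d(\boldsymbol\lambda)$ is the number of triples $(a,b,x)$ with $x\in\lambda^{(a)}$ and $q^{h_{ab}(x)}u_a=u_b$. Here $a=b$ is allowed.

Suppose that the parameters are regular and lie in one $q$-orbit. After rescaling, $u_a=q^{\kappa_a}$. Let $e$ be the order of $q$, and put $I=\mathbb Z/e\mathbb Z$, or $I=\mathbb Z$ if $e=\infty$. We use the Lie algebra $\widehat{\mathfrak{sl}}_e$ or $\mathfrak{sl}_\infty$, with simple roots $\alpha_i$, root lattice $Q$ and Weyl group $W$. For $e<\infty$, let $\delta=\sum_i\alpha_i$.

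Put $\Lambda=\sum_a\Lambda_{\kappa_a}$. A multipartition has content $\beta=\sum_i v_i\alpha_i$, where $v_i$ counts its nodes of residue $q^i$, and it has weight $\mu=\Lambda-\beta$. As $r$ varies, the blocks correspond to the set $P(\Lambda)$ of weights of the irreducible module $V(\Lambda)$ [LM, BK, KK].

Let $v_a(t)=\sum_{(i,j)\in\lambda^{(a)}}t^{j-i}$. The identity of [NY, Theorem 2.11] specializes to

$$\sum_{x\in\lambda^{(a)}}t^{h_{ab}(x)}+\sum_{x\in\lambda^{(b)}}t^{-h_{ba}(x)}=v_a(t)+v_b(t^{-1})-(2-t-t^{-1})\,v_a(t)\,v_b(t^{-1}).$$

Multiply by $t^{\kappa_a-\kappa_b}$, count the exponents which are zero in $I$, and sum over $a,b$. This gives

$$d(\boldsymbol\lambda)=(\Lambda,\beta)-\tfrac12(\beta,\beta)=:d(\mu).\tag{2.1}$$

So the defect is Fayers' weight [Fa], as is known from [CJ2], and it is $W$-invariant. With several $q$-orbits, the defect is the sum of their contributions. In all regular cases it is thus a block invariant $d(B)$.

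Dividing the indices into two sets gives $\Lambda=\Lambda'+\Lambda''$, $\beta=\beta'+\beta''$ and $\mu=\mu'+\mu''$. By (2.1), the number of the above triples with $a$ and $b$ in different sets is

$$N(\mu',\mu'')=(\Lambda',\beta'')+(\Lambda'',\beta')-(\beta',\beta'').\tag{2.2}$$

This is a difference of defects, so it is unchanged when one element of $W$ is applied to both $\mu'$ and $\mu''$.

We shall also use coordinates. Let $J\subsetneq I$ be a finite interval, and put $N=|J|+1$. Identify the roots supported on $J$ with the vectors $\varepsilon_i-\varepsilon_j\in\mathbb Z^N$, and identify $\Lambda$ with a weakly decreasing $\eta\in\mathbb Z^N$. The weights $\Lambda-\beta\in P(\Lambda)$ with $\operatorname{supp}\beta\subset J$ become the integer vectors $\xi\preceq\eta$. This notation means that $\xi$ and $\eta$ have the same sum, and any $k$ entries of $\xi$ have sum at most $\eta_1+\dots+\eta_k$.

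**(2.3) Lemma.** *Let $\mu=\Lambda-\beta\in P(\Lambda)$ be dominant.*

(a) *Let $e<\infty$. Then $\mu-\delta\in P(\Lambda)$. If $\operatorname{supp}\beta=I$, then also $\mu+\delta\in P(\Lambda)$.*

(b) *If $\operatorname{supp}\beta\neq I$, then $\mu\pm\gamma\in P(\Lambda)$ for every root $\gamma$ supported in $\operatorname{supp}\beta$.*

*Proof.* For $e<\infty$, every dominant weight $\le\Lambda$ lies in $P(\Lambda)$ [Kac, 12.5]. This gives (a).

For (b), the Levi subalgebra on $\operatorname{supp}\beta$ is a product over the connected components, so we may assume that the support is an interval. The vector $\xi$ of $\mu$ is weakly decreasing, and $\xi_1+\dots+\xi_k<\eta_1+\dots+\eta_k$ for $0<k<N$. Hence $\xi+\varepsilon_i-\varepsilon_j\preceq\eta$ for all $i\ne j$. ∎

**(2.4) Theorem.** *Let the parameters in $F$ be arbitrary. Let $\boldsymbol\lambda\in\operatorname{Par}(B)$, let $B_j$ be the block containing $\boldsymbol\lambda_j$, and put $n_j=|\boldsymbol\lambda_j|$. The following are equivalent.*

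(a) *$f_\Pi(\boldsymbol\lambda)\neq0$.*

(b) *$\rho$ maps $B$ isomorphically onto $\operatorname{Mat}_{\binom r{\mathbf n}}(B_1\otimes\dots\otimes B_l)$.*

(c) *$\operatorname{Par}(B)=\operatorname{Par}(B_1)\times\dots\times\operatorname{Par}(B_l)$.*

*For regular parameters, they are also equivalent to each of the following.*

(d) *$d(B)=d(B_1)+\dots+d(B_l)$.*

(e) *$B$ is derived equivalent to $B_1\otimes\dots\otimes B_l$.*

*Proof.* The blocks of a cellular algebra are the linkage classes of its cell modules. So, by (1.3), all modules in a block of $\widetilde{\mathbf H}$ restrict to one block of $\mathbf H$. Hence $\prod_j\operatorname{Par}(B_j)\subset\operatorname{Par}(B)$, and $\rho(1_B)$ is the sum of those block idempotents of $\widetilde{\mathbf H}$ whose labels lie in $\operatorname{Par}(B)$. In particular, (b) implies (c).

Assume (a). Then $z1_B$ is a unit of the local ring $Z(B)$. By (1.4), $\rho$ maps $B$ isomorphically onto $\widetilde{\mathbf H}\rho(1_B)$. The latter algebra is therefore a single block, which proves (b).

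Assume (c), and suppose that $q^{h_{ab}(x)}u_a=u_b$ with $a\in\Pi_j$ and $b\notin\Pi_j$. If $q=1$ or $u_a=0$, then $u_a=u_b$. Moving a node from $\lambda^{(a)}$ to $\lambda^{(b)}$ then gives a member of $\operatorname{Par}(B)$ which violates (c).

So $q\neq1$ and $u_a\neq0$. Keep fixed all components outside the $q$-orbit of $u_a$, and divide the remaining indices according to whether they lie in $\Pi_j$. By (c), the resulting expression $\mu=\mu'+\mu''$ is the only way to write $\mu$ as a sum of elements of $P(\Lambda')$ and $P(\Lambda'')$. We show that $N(\mu',\mu'')=0$, which is a contradiction.

Applying $W$, we may assume that $\mu$ is dominant. If $(\mu',\alpha_i)<0$, then $(\mu'',\alpha_i)>0$, and $(\mu'+\alpha_i)+(\mu''-\alpha_i)$ is a second expression. So $\mu'$ is dominant, and likewise $\mu''$. By (2.3)(a) and uniqueness, neither $\beta'$ nor $\beta''$ has support $I$.

Let $i\in\operatorname{supp}\beta'$. By (2.3)(b), both $\mu'\pm\alpha_i$ lie in $P(\Lambda')$, so neither of $\mu''\pm\alpha_i$ lies in $P(\Lambda'')$. Thus $i\notin\operatorname{supp}\beta''$, and

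$$0=(\mu'',\alpha_i)=(\Lambda'',\alpha_i)+(-\beta'',\alpha_i).$$

Both summands are nonnegative, so both vanish. Hence $(\Lambda'',\beta')=(\beta'',\beta')=0$. By symmetry $(\Lambda',\beta'')=0$, so $N(\mu',\mu'')=0$. This proves (a).

Now let the parameters be regular. Then (a)⇔(d) by the definition of defect, and (b)⇒(e) is clear. The centre of a block has dimension equal to its number of multipartitions [HMSW]. So (e) forces the inclusion $\prod_j\operatorname{Par}(B_j)\subset\operatorname{Par}(B)$ to be an equality. ∎

**(2.5) Corollary.** *Over any $R$, the following are equivalent:* (a) *$f_\Pi$ is a unit;* (b) *$\rho$ is an isomorphism;* (c) *$\mathbf H$ is Morita equivalent to $\bigoplus_{\mathbf n}\mathbf H_{\mathbf n}$;* (d) *these two algebras are derived equivalent.*

*Proof.* If (a) holds, then $\rho$ is an isomorphism modulo every maximal ideal, by (1.2) and (2.4). This gives (b), and (b)⇒(c)⇒(d) is clear.

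A derived equivalence passes to each residue field of $R$ [Ri, §2], so $\mathbf H$ and $\widetilde{\mathbf H}$ have equally many blocks there. Hence (2.4)(c) holds for every block. By (2.4) and (1.2), $f_\Pi$ is nonzero in each residue field. ∎

Join $a\ne b$ by an edge if $q^{h_{ab}(x)}u_a=u_b$ for some $x\in\lambda^{(a)}$. The connected components of this graph form the finest $\Pi$ satisfying (2.4)(a). By (2.4)(c), this partition depends only on $B$. We call $B$ *connected* if the graph is connected. Thus every block is a matrix algebra over a tensor product of connected blocks. The parameters of a connected block lie in one $q$-orbit.

**(2.6) Lemma.** *Let $B$ be a connected block of positive defect with regular parameters. Let $\Lambda-\beta$ be the dominant $W$-conjugate of its weight. Then $\operatorname{supp}\beta$ is nonempty and connected.*

*Proof.* It is nonempty by (2.1). Suppose that it is the union of nonempty disjoint sets $J'$ and $J''$ with no edge between them. Take a multipartition of content $\beta$, and divide the indices $a$ according to whether $\kappa_a\in J'$.

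The residues of a nonempty component $a$ form a connected set containing $\kappa_a$. So both sets of indices are nonempty, and $\beta',\beta''$ have supports $J',J''$. Hence $N(\mu',\mu'')=0$. Conjugating $\mu'$ and $\mu''$ back gives a member of $\operatorname{Par}(B)$ whose graph is disconnected. ∎

## 3. Centres and vertex operators

We keep the one-orbit notation of §2. By [BK], the block of weight $\mu=\Lambda-\beta$ is the cyclotomic KLR algebra $R^\Lambda_\beta$. It has idempotents $1_\nu$, indexed by the words $\nu$ of content $\beta$, and dots $x_1,\dots,x_r$ of degree $2$. Its defining polynomials are $Q_{ij}(u,v)=\pm(u-v)^{-(\alpha_i,\alpha_j)}$ for $i\neq j$.

Let $\mathcal S=\mathbb Z[c_{i,k}:i\in I,\ k\ge1]$ be the ring of symmetric functions in one alphabet for each $i\in I$, where $c_{i,k}$ is elementary of degree $k$. It maps to $Z=Z(R^\Lambda_\beta)$ by evaluating the $i$-th alphabet at the dots of colour $i$. Write $Z_k$ for the part of $Z$ of KLR degree $2k$, and put $d=d(\mu)$. We use three known results.

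**(Z1)** The map $\mathcal S\otimes F\to Z$ is onto. It identifies $Z$ with the cohomology of Nakajima's quiver variety, with $c_{i,k}$ corresponding to the tautological Chern classes [HMSW, Theorem A]. That theorem applies because $p\nmid e$; for $e=\infty$, use a cycle of large prime length. The integral cohomology is free [N2] and is generated by these classes [MN]. Therefore $Z=(\mathcal S/\mathcal I)\otimes F$, where $\mathcal I$ is the kernel of $\mathcal S\to R^\Lambda_\beta(\mathbb Q)$. Also $Z_k=0$ for $k>d$, and $\dim Z_d=\dim V(\Lambda)_\mu$ [N1].

**(Z2)** The algebra $R^\Lambda_\beta$ has a symmetrizing form of degree $-2d$ [SVV, Proposition 3.10], and it has $\dim V(\Lambda)_\mu$ simple modules [KK].

**(Z3)** Closing a last strand of colour $i$ defines an $R^\Lambda_\beta$-bimodule map from the corresponding corner of $R^\Lambda_{\beta+\alpha_i}$ to $R_\beta^\Lambda$. Up to a nonzero scalar independent of $k$, it sends $x_{r+1}^k1_{\nu i}$ to

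$$\operatorname{Res}_t\ t^{\,k-(\Lambda,\alpha_i)}\prod_{j\le r}(t-x_j)^{(\alpha_i,\alpha_{\nu_j})}\,1_\nu .$$

Here we expand at $t=\infty$ and take the coefficient of $t^{-1}$. This is the evaluation of dotted bubbles [SVV, Appendix A].

Write $\mathfrak m$ for the maximal ideal of $Z$.

**(3.1) Lemma.** *We have $\mathfrak m^{d+1}=0$, and $\mathfrak m^d$ annihilates the radical of $R^\Lambda_\beta$.*

*Proof.* The first assertion follows from (Z1). Under the symmetrizing form, the irreducible characters correspond to linearly independent central elements which annihilate the radical. These lie in $Z_d$, because simple modules are gradable. By (Z1) and (Z2) they span $Z_d$, which contains $\mathfrak m^d$. ∎

For the rest of this section, **assume that $p=0$ or $p>d$**. Put $\mathcal O=\mathbb Z[1/d!]$, which maps to $F$.

Let $y_i$ be the image of $c_{i,1}$. These elements span $Z_1$. Regard $\alpha_i$ as the coordinate $\omega_i$ in $\omega=\sum_i\omega_iy_i$, so that $Z_1^*\subset\bigoplus_{i\in\operatorname{supp}\beta}F\alpha_i$. We study the space of polynomials

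$$\mathcal V=\{\,\phi(\omega^d):\phi\in Z_d^*\,\}\ \subset\ \operatorname{Sym}^d(Z_1^*)\ \subset\ F[\alpha_i:i\in I].$$

We produce elements of $\mathcal V$ from the lattice vertex operators of Frenkel and Kac, in the form given in [Bo] and [MRY]. Let $\mathcal Y=\mathbb Q[\alpha_i(-n):i\in I,\ n\geq1]$, with $\deg\alpha_i(-n)=n$, and let $\mathcal F=\bigoplus_{\theta\in\Lambda+Q}\mathcal Y\,|\theta\rangle$. For $h\in Q$ and $n>0$:

* $h(-n)$ is defined by linearity and acts by multiplication;
* $h(n)$ is the derivation with $h(n)\alpha_i(-k)=n\delta_{nk}(h,\alpha_i)$;
* $h(0)$ acts on $\mathcal Y|\theta\rangle$ by $(h,\theta)$.

For $\gamma\in Q$, set

$$\Gamma_\gamma(t)=\exp\Big(\sum_{n>0}\frac{\gamma(-n)}nt^n\Big)\exp\Big(-\sum_{n>0}\frac{\gamma(n)}nt^{-n}\Big)\,\epsilon_\gamma\,t^{\gamma(0)},$$

where $\epsilon_\gamma|\theta\rangle=\pm|\theta+\gamma\rangle$ with the usual cocycle. For a real root $\gamma$, put $E_\gamma=\operatorname{Res}\Gamma_\gamma(t)$. For $e<\infty$, $h\in Q$ and $n>0$, put

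$$D_{h,n}=\operatorname{Res}\Big(\sum_kh(k)t^{-k-1}\Big)\Gamma_{-n\delta}(t).$$

Up to signs, the $E_{\pm\alpha_i}$ are the Chevalley generators of an integrable action of our Lie algebra. All $E_\gamma$ and $D_{h,n}$ are given by elements of that Lie algebra. The vector $|\Lambda\rangle$ generates a submodule $V\cong V(\Lambda)$, and $V_\theta\subset\mathcal Y_{d(\theta)}|\theta\rangle$. In particular, $|w\Lambda\rangle\in V$ for all $w\in W$.

Call $v=g|\theta\rangle$ *integral* if $g$ has coefficients in $\mathcal O$. In that case, define $\Psi(v)\in F[\alpha_i:i\in I]$ by substituting $\alpha_i(-1)\mapsto\alpha_i$, and $\alpha_i(-n)\mapsto0$ for $n\geq2$, in $g$.

**(3.2) Lemma.** *If $v\in V_\mu$ is integral, then $\Psi(v)\in\mathcal V$.*

*Proof.* Let the $n$-th power sum of the $i$-th alphabet act on $\mathcal Y$ as $-n\,\partial/\partial\alpha_i(-n)$. For $f\in\mathcal S$, let $\langle f,v\rangle$ be the constant term of $f\cdot v$. The product formula for vertex operators gives

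$$\big\langle f,\ E_{-\alpha_{\nu_r}}\cdots E_{-\alpha_{\nu_1}}|\Lambda\rangle\big\rangle=\pm\operatorname{Res}\ f_\nu(t)\prod_kt_k^{-(\Lambda,\alpha_{\nu_k})}\prod_{j<k}(t_k-t_j)^{(\alpha_{\nu_j},\alpha_{\nu_k})}.$$

Here $f_\nu$ is $f$ evaluated at the alphabets $\{t_k:\nu_k=i\}$, and we expand in $|t_r|\gg\dots\gg|t_1|$.

If $f\in\mathcal I$, then $f_\nu(x)1_\nu=0$ in $R^\Lambda_\beta(\mathbb Q)$. Applying (Z3) $r$ times shows that the residue vanishes. The vectors on the left span $V_\mu$, so $\langle\mathcal I,v\rangle=0$.

For integral $v$, the form $\langle-,v\rangle$ takes values in $\mathcal O$ on $\mathcal S_d$. By (Z1), it induces some $\phi\in Z_d^*$. Finally, $\phi(\omega^d)=(-1)^dd!\,\Psi(v)$. ∎

**(3.3) Lemma.** *Let $v\in V_\theta$ be integral.*

(a) *Let $\gamma$ be a real root with $(\gamma,\theta)=-a-b$, where $a,b\ge0$ and $d(\theta)+ab\le d$. Then $v'=E_\gamma^av/a!$ is integral of degree $d(\theta)+ab$. For some $c\in F^\times$,*
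$$\Psi(v')\equiv c\,\gamma^{ab}\,\Psi(v)\pmod{\gamma^{ab+1}}.$$

(b) *Let $e<\infty$ and $d(\theta)+snm\leq d$. Then $v'=D_{h,n}^sv$ is integral. For some $c\in F^\times$,*
$$\Psi(v')\equiv c\,\delta^{s(nm-1)}h^s\,\Psi(v)\pmod{\delta^{s(nm-1)+1}}.$$

*Proof.* (a) Write $v=g|\theta\rangle$, $\Delta=\prod_{i<j\le a}(t_i-t_j)$ and $\pi_n=\sum_it_i^n$. Then

$$E_\gamma^av=\pm\operatorname{Res}\ \Delta^2\,(t_1\cdots t_a)^{-a-b}\exp\Big(\sum_{n>0}\frac{\gamma(-n)\pi_n}n\Big)\,g^t\ |\theta+a\gamma\rangle,$$

where $g^t$ is obtained from $g$ by substituting $\alpha_i(-n)\mapsto\alpha_i(-n)-(\gamma,\alpha_i)\pi_{-n}$.

By symmetry, division by $a!$ amounts to replacing one factor $\Delta$ by $t_1^{a-1}t_2^{a-2}\cdots t_{a-1}$. Only terms of degree at most $d$ in the exponential contribute. This proves integrality.

Under $\Psi$, the exponential becomes $\exp(\gamma\pi_1)$. Its term in $\gamma^k$ contributes only together with the part of $g^t$ of degree $ab-k$ in the $t_i$. Since $g^t$ is $g$ plus terms of negative degree, we need $k\ge ab$. By Frobenius' formula, the term $k=ab$ is $\pm\gamma^{ab}\Psi(v)$ divided by the product of the hook lengths of an $a\times b$ rectangle. This product is a unit of $\mathcal O$.

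(b) Write $\exp\big(-n\sum_{k>0}\delta(-k)t^k/k\big)=\sum_jG_jt^j$. Since $(\delta,Q)=0$ and $(\delta,\theta)=m$, we have

$$v'=\pm\sum_{k_1,\dots,k_s}G_{nm+k_1}\cdots G_{nm+k_s}\,h(k_1)\cdots h(k_s)\,g\ |\theta-sn\delta\rangle .$$

Only $G_j$ with $j\le d$ contribute, so $v'$ is integral. Also $\Psi(G_j)=(-n\delta)^j/j!$.

Put $h(k_1)\cdots h(k_s)$ in normal order. Each contraction removes two indices with sum zero, and $\Psi$ kills any normally ordered term with an index at most $-2$. So a nonzero contribution has $\sum k_i\geq-s$, with equality only when all $k_i=-1$. This gives the congruence, with $c=\pm\big(n^{nm-1}/(nm-1)!\big)^s$. ∎

**(3.4) Proposition.** *Let $J\subsetneq I$ be a finite interval. Let $\theta\in P(\Lambda)$, with $\operatorname{supp}(\Lambda-\theta)\subset J$ and $d(\theta)\le d$. Then there is an integral $v\in V_\theta$ with $0\neq\Psi(v)\in F[\alpha_j:j\in J]$.*

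*If $\gamma$ is a root supported on $J$ and $\theta\pm\gamma\in P(\Lambda)$, then $v$ can be chosen so that $\gamma$ divides $\Psi(v)$.*

*Proof.* Use the coordinates $\xi\preceq\eta$ of §2. Renumber the positions so that $\gamma$, if given, is $\varepsilon_1-\varepsilon_2$. We follow the induction used by Chan and Li [CL] for the Schur–Horn theorem.

Put $\eta^{(N)}=\eta$. Suppose that $\eta^{(k)}$ is weakly decreasing and $(\xi_1,\dots,\xi_k)\preceq\eta^{(k)}$. Choose adjacent entries $x_k,y_k$ of $\eta^{(k)}$ with $x_k\ge\xi_k\ge y_k$. Let $\eta^{(k-1)}$ be obtained by replacing them by the single entry $x_k+y_k-\xi_k$. It is weakly decreasing, and for every $\zeta\in\mathbb Z^{k-1}$,

$$(\zeta,\xi_k)\preceq\eta^{(k)}\ \Longrightarrow\ \zeta\preceq\eta^{(k-1)}.\tag{3.5}$$

Indeed, the inequalities for partial sums ending before the new entry are unchanged. The others follow by adjoining $\xi_k$ to the chosen entries of $\zeta$.

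Define weights $\theta_1=\theta,\theta_2,\dots,\theta_N$ as follows. The first $k-1$ coordinates of $\theta_{k-1}$ are a permutation of $\eta^{(k-1)}$, so some position $i<k$ holds $x_k+y_k-\xi_k$. Obtain $\theta_k$ by putting $x_k$ in position $i$ and $y_k$ in position $k$. With $\gamma_k=\varepsilon_k-\varepsilon_i$, $a_k=\xi_k-y_k$ and $b_k=x_k-\xi_k$, we have

$$\theta_{k-1}=\theta_k+a_k\gamma_k,\qquad(\gamma_k,\theta_k)=-a_k-b_k,\qquad\theta_N\in W\Lambda.$$

The $\gamma_k$ are the edges of a tree on the positions, so they are linearly independent over $F$.

Put $v_N=|\theta_N\rangle$ and $v_{k-1}=E_{\gamma_k}^{a_k}v_k/a_k!$. The polynomial $\Psi(v_k)$ involves only $\gamma_{k+1},\dots,\gamma_N$. If it is nonzero, it is therefore not divisible by $\gamma_k$, and (3.3)(a) gives $\Psi(v_{k-1})\ne0$. Thus $v=v_1$ proves the first assertion.

If $\theta\pm\gamma\in P(\Lambda)$, repeated use of (3.5) gives $(\xi_1\pm1,\xi_2\mp1)\preceq(x_2,y_2)$. Hence $a_2b_2>0$, and $\gamma=-\gamma_2$ divides $\Psi(v)$. ∎

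## 4. Prime blocks

From now on, $F$ is algebraically closed and the parameters are regular. By [CR], blocks whose weights are $W$-conjugate are derived equivalent. If $(\theta,\alpha_i)\geq0$ and $\theta+\alpha_i\notin P(\Lambda)$, then the complex giving the equivalence between $\theta$ and $s_i\theta$ has one term, so it is a Morita equivalence.

**(4.1) Definition.** A block is *exceptional* if $e<\infty$, $m\ge2$, $u_1=\dots=u_m$, and, after normalizing so that $\Lambda=m\Lambda_0$, its weight lies in $W(m\Lambda_0-\delta)$. A block is *prime* if it is connected, has positive defect and is not exceptional.

Thus the exceptional blocks are those, with equal parameters and $m\geq2$, which contain some $(\nu,\kappa,\dots,\kappa)$, where $\kappa$ is an $e$-core and $\nu$ is obtained from $\kappa$ by adding one $e$-hook.

All KLR relations except the cyclotomic one are preserved when one central element is added to every dot. This accounts for the exceptional blocks. Similar uses of this symmetry occur in [SVV, §3.1] and [KM].

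**(4.2) Lemma.** *An exceptional block is Morita equivalent to $F[t]/(t^m)\otimes R^{\Lambda_0}_\delta$. Both factors are prime blocks.*

*Proof.* The defect is $m$. Let $\theta\in W(m\Lambda_0-\delta)$ with $(\theta,\alpha_i)>0$. Then $(\theta,\alpha_i)$ is a multiple of $m$, so $d(\theta+\alpha_i)=m-(\theta,\alpha_i)-1<0$. Hence all blocks in this orbit are Morita equivalent, and we may take $B=R^{m\Lambda_0}_\delta$.

In $B$, every nonzero $1_\nu$ has $\nu_1=0$. So $x_1=y_0$ is central, $y_0^m=0$, and $B/(y_0)=R_\delta^{\Lambda_0}$. Define maps which fix the idempotents and crossings:

$$B\to F[t]/(t^m)\otimes B/(y_0),\quad x_k\mapsto x_k+t;$$
$$F[t]/(t^m)\otimes B/(y_0)\to B,\quad t\mapsto y_0,\ \ x_k\mapsto x_k-y_0.$$

They respect the relations and are mutually inverse.

The block $R^{\Lambda_0}_\delta$ has level one and defect one. The algebra $F[t]/(t^m)=R^{m\Lambda_0}_{\alpha_0}$ is a connected block of defect $m-1$. ∎

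**(4.3) Proposition.** *Let $\mu$ be the dominant conjugate of the weight of a prime block. Let $Z$ be the centre of the block of weight $\mu$, and assume that $p=0$ or $p>d=d(\mu)$.*

(a) *$(Z_1)^d\neq0$.*

(b) *If $Z_1=U\oplus U'$, where $U^{a+1}=(U')^{a'+1}=0$ and $a+a'=d$, then $U=0$ or $U'=0$.*

*Proof.* In each case below we exhibit a nonzero element of $\mathcal V$, which proves (a).

For (b), suppose that $U$ and $U'$ are both nonzero, so that $a,a'\ge1$. Let $Z_1^*=X\oplus X'$ be the dual decomposition. For $u\in U$ and $u'\in U'$ we have $(u+u')^d=\binom da u^a(u')^{a'}$. Hence

$$\mathcal V\subset\operatorname{Sym}^a(X)\otimes\operatorname{Sym}^{a'}(X').$$

Factors of a bihomogeneous polynomial are bihomogeneous. So *every linear factor of a nonzero element of $\mathcal V$ lies in $X$ or in $X'$.* Write $\mu=\Lambda-\beta$. By (2.6), the support of $\beta$ is nonempty and connected.

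*Case 1: $\operatorname{supp}\beta=J\ne I$.* By (2.3)(b), (3.4) and (3.2), every root supported on $J$ divides a nonzero element of $\mathcal V$. For adjacent $i,j\in J$, the three vectors $\alpha_i$, $\alpha_j$ and $\alpha_i+\alpha_j$ lie in $X\cup X'$. So $\alpha_i$ and $\alpha_j$ lie in the same summand. As $J$ is connected, one summand is all of $Z_1^*$, a contradiction.

*Case 2: $\operatorname{supp}\beta=I$.* Write $\beta=\beta_0+n\delta$, where $n\ge1$ and $\beta_0\ge0$ misses a vertex. Relabel so that it misses $0$. By (2.3)(a), $\mu_0=\Lambda-\beta_0$ is a dominant element of $P(\Lambda)$, and $d=d(\mu_0)+nm$.

By (3.4), choose an integral $v_0\in V_{\mu_0}$ such that $g=\Psi(v_0)$ is nonzero and does not involve $\alpha_0$. Let $h$ be a root supported on $I\setminus\{0\}$. By (3.3)(b), $\mathcal V$ contains the elements

$$f_h=\Psi(D_{h,n}v_0)\equiv c\,\delta^{nm-1}hg\pmod{\delta^{nm}},$$
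$$f'_h=\Psi(D_{h,1}^nv_0)\equiv c'\,\delta^{nm-n}h^ng\pmod{\delta^{nm-n+1}},$$

where $c,c'\neq0$. The exact powers of $\delta$ dividing them are $\delta^{nm-1}$ and $\delta^{nm-n}$.

If $nm=1$, then $\mu_0=\Lambda$ by [Kac, 12.6]. So $d=1$, contrary to $a,a'\ge1$. Hence $nm\geq2$ and $\delta$ divides $f_h$. We may assume that $\delta\in X$.

Divide $f_h$ by $\delta^{nm-1}$ and reduce modulo $\delta$. The result is bihomogeneous for the decomposition $(X/F\delta)\oplus X'$. So the image of every such $h$ lies in one of these two summands. As in Case 1, one summand is zero. Thus $X=F\delta$, and

$$\mathcal V\subset\delta^a\operatorname{Sym}^{a'}(X').$$

Comparing $f_h$ with $f'_h$ gives $a=nm-1=nm-n$. Therefore $n=1$, $m\geq2$ and $a=m-1$.

Now let $\alpha=\pm\alpha_i$, with $i\ne0$ and $\mu_0+\alpha\in P(\Lambda)$. Put $b=m+1+(\mu_0,\alpha)$. Then $b\ge1$, because $\mu_0$ is dominant of level $m$, and $d(\mu_0+\alpha)=d-b$. Apply $E_{-\delta-\alpha}$ to a vector of weight $\mu_0+\alpha$ given by (3.4). The polynomial of that vector does not involve $\alpha_0$, so it is not divisible by $\delta+\alpha$. By (3.3)(a), we obtain a nonzero element of $\mathcal V$ divisible by $(\delta+\alpha)^b$. Consequently,

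$$\delta+\alpha\in X'\qquad\text{and}\qquad b\le a'.\tag{4.4}$$

Suppose that $\beta_0\ne0$, and take $i\in\operatorname{supp}\beta_0$. By (2.3)(b), (4.4) applies to both $\pm\alpha_i$, so $2\delta\in X'$. This is impossible, since $d\geq2$ excludes $p=2$.

So $\beta_0=0$, $d=m$ and $a'=1$. The block is not exceptional, so $0<(\Lambda,\alpha_i)<m$ for some $i\neq0$. Then $\alpha=-\alpha_i$ gives $b\ge2$, contrary to (4.4). ∎

We can now prove the main result. The symbol $\sim$ denotes Morita equivalence.

**(4.5) Theorem.** *Let $B$ be a block of an Ariki–Koike algebra over an algebraically closed field of characteristic $p$, with $q\ne1$ and all $u_a\neq0$.*

(a) *There are prime blocks $C_1,\dots,C_s$, given explicitly by (2.4) and (4.2), such that $B\sim C_1\otimes\dots\otimes C_s$ and $d(B)=\sum_jd(C_j)$.*

*Assume further that $p=0$, or that $p>d(B)$, or that $p>d(C_j)+1$ for all $j$.*

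(b) *No $C_j$ is derived equivalent to a tensor product of two non-simple finite-dimensional algebras.*

(c) *If $B\sim A_1\otimes\dots\otimes A_k$, with the $A_i$ non-simple finite-dimensional algebras, then there is a set partition $(S_1,\dots,S_k)$ of $\{1,\dots,s\}$ such that $A_i\sim\bigotimes_{j\in S_i}C_j$ for all $i$.*

*In particular, the $C_j$ are then unique up to order and Morita equivalence.*

*Proof.* Split $B$ into connected blocks by (2.4). Discard the factors of defect zero, which are simple algebras [Fa], and apply (4.2) to the exceptional factors. This proves (a).

The hypothesis on $p$ passes to subfamilies of the $C_j$. Put $C=\bigotimes_jC_j$, $d_j=d(C_j)$ and $d=\sum_j d_j$, and let $A,A'$ be non-simple. It suffices to prove two assertions:

* if $C$ is derived equivalent to $A\otimes A'$, then $s\ge2$;
* if $C\sim A\otimes A'$, then (c) holds for these two factors.

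Under either hypothesis we have

$$Z:=\bigotimes_jZ(C_j)\cong Z(A)\otimes Z(A').$$

In the Morita case, replace all algebras by their basic algebras, and take this isomorphism from an isomorphism $C\cong A\otimes A'$.

Grade $Z(C_j)$ by identifying it with the centre of the derived equivalent block of dominant weight. Then $Z$ is $\mathbb N^s$-graded. Let $\mathfrak m,\mathfrak n,\mathfrak n'$ be the maximal ideals of the local rings $Z,Z(A),Z(A')$. Let $a$ and $a'$ be maximal with $\mathfrak n^a\ne0$ and $(\mathfrak n')^{a'}\neq0$. By (3.1), $a+a'\le d$.

*Step 1: $a,a'\geq1$.* The algebra $A\otimes A'$ is symmetric [Ri, 5.3], so some nonzero central element annihilates its radical. If $Z(A')=F$, this element has the form $y\otimes1$. Then $\operatorname{rad}A'=0$, and $A'$ is simple. The same argument applies to $A$.

*Step 2: the ideals $\mathfrak nZ$ and $\mathfrak n'Z$ are $\mathbb N^s$-graded.* If $p>0$, then $\mathfrak m$ is generated by elements $x$ with $x^{p-1}=0$. When $p>d$, take the elements of $\mathfrak n$ and $\mathfrak n'$, noting that $a+1$ and $a'+1$ are at most $d$. When $p>d_j+1$ for all $j$, take the elements of the maximal ideals of the $Z(C_j)$.

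If $\partial$ is a derivation and $x^k=0\ne x^{k-1}$, then $kx^{k-1}\partial x=0$. So $\partial x$ is not a unit when $k\neq0$ in $F$. It follows that every derivation of $Z$ preserves $\mathfrak m$. Every derivation of $Z(A)$ extends to $Z$, and so preserves $\mathfrak n$.

Expand the restriction to $Z(A)$ of a derivation of $Z$ in a basis of $Z(A')$. The coefficients are derivations of $Z(A)$. Hence every derivation of $Z$ preserves $\mathfrak nZ$, and likewise $\mathfrak n'Z$. Apply this to the Euler derivation of each $Z(C_j)$, whose eigenvalues $0,\dots,d_j$ are distinct in $F$. The claim follows.

*Step 3: each $C_j$ belongs to one side.* We have $\mathfrak m=\mathfrak nZ+\mathfrak n'Z$ and $\mathfrak nZ\cap\mathfrak n'Z\subset\mathfrak m^2$. By Step 2,

$$Z(C_j)_1=U_j\oplus U_j',\qquad U_j\subset\mathfrak nZ,\quad U'_j\subset\mathfrak n'Z.$$

Let $a_j$ and $a'_j$ be maximal with $U_j^{a_j}\neq0$ and $(U'_j)^{a'_j}\ne0$. The product $\prod_jU_j^{a_j}$ is nonzero, because its factors lie in different tensor factors of $Z$. So $\sum a_j\le a$, and similarly $\sum a'_j\le a'$. On the other hand, $a_j+a'_j\ge d_j$ by (4.3)(a). Since $a+a'\le d$, all these inequalities are equalities.

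By (4.3)(b), one of $U_j,U'_j$ is zero for each $j$. Put $S=\{j:U'_j=0\}$. Then

$$a=\sum_{j\in S}d_j,\qquad a'=\sum_{j\notin S}d_j.$$

By Step 1, both $S$ and its complement are nonempty. So $s\ge2$, which proves (b).

*Step 4: identification of the algebras.* In the Morita case, write

$$C=D\otimes D'=A\otimes A',\qquad D=\bigotimes_{j\in S}C_j,\quad D'=\bigotimes_{j\notin S}C_j.$$

By (3.1), $\mathfrak m^d$ annihilates $\operatorname{rad}C$. As $\mathfrak n^a\otimes(\mathfrak n')^{a'}\subset\mathfrak m^d$, the ideal $\mathfrak n^a$ annihilates $\operatorname{rad}A$.

Choose $0\neq y\in\prod_{j\in S}U_j^{d_j}$. Since $y\in\mathfrak n^a\otimes Z(A')$, the algebra $C/\operatorname{Ann}(y)$ is a quotient of

$$(A/\operatorname{rad}A)\otimes A'\cong A'\times\dots\times A'.$$

Since $y\in Z(D)\otimes1$, the same algebra equals $(D/\operatorname{Ann}_D(y))\otimes D'$. It maps onto $D'$, because $D$ is basic. As $D'$ is indecomposable, it is a quotient of a single copy of $A'$.

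By symmetry, $D$ is a quotient of $A$. Finally, $\dim D\cdot\dim D'=\dim A\cdot\dim A'$, so $A\cong D$ and $A'\cong D'$. ∎

## 5. Some examples

The first example shows that (2.4) gives factorizations which are not covered by (1).

**(5.1) Example.** Let $m=r=4$, $(u_1,\dots,u_4)=(1,1,q^2,q^2)$ and $e\geq4$. Then $f_\Pi=0$ for every $\Pi$ with more than one part. Take $\Pi=(\{1,2\},\{3,4\})$ and $\boldsymbol\lambda=((2),\varnothing,(1,1),\varnothing)$. Up to a sign and a power of $q$,

$$f_\Pi(\boldsymbol\lambda)=(q-1)^3(q^2-1)^4(q^3-1)\ne0.$$

So the block of $\boldsymbol\lambda$ is $\operatorname{Mat}_6\big(F[x]/(x^2)\otimes F[y]/(y^2)\big)$. Its content $\alpha_0+2\alpha_1+\alpha_2$ has connected support.

Finally, a hypothesis on $p$ is needed in (4.5). The case $m=2$ below is of the kind found by Cohen [Co] for Khovanov's arc algebras.

**(5.2) Proposition.** *In every characteristic $p>0$, there are prime blocks which are tensor products of two non-simple algebras. For $p=2$ and $p=3$, there is such a block of defect $p$.*

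*Proof.* Let $m>1$ be a power of $p$, let $\Lambda=m\Lambda_0$, and let $e\ge4$. Define $B=R^\Lambda_\beta$ as follows.

* For $m\ge3$, take $\beta=2\alpha_0+\alpha_1$. Then $B$ contains $((2),(1),\varnothing,\dots,\varnothing)$. It has defect $2m-3$ and contains $m(m-1)$ multipartitions.
* For $m=2$, take $\beta=\alpha_{-1}+2\alpha_0+\alpha_1$. Then $B$ contains $((2,2),\varnothing)$. It has defect $2$ and contains $6$ multipartitions.

With equal parameters, each nonempty component is joined to each empty one in the graph of §2. So $B$ is connected. Its weight is dominant and differs from $m\Lambda_0-\delta$. Hence $B$ is prime.

The support of $\beta$ is of finite type A, so $x_k^m=0$ for all $k$ by [HL]. As $\alpha_1$ occurs once in $\beta$, the central element $y_1$ satisfies $y_1^m=0$, and adding $t$ to every dot sends it to $y_1+t$. Moreover, $(x_1+t)^m=x_1^m+t^m$. The two maps in the proof of (4.2), with $y_1$ in place of $y_0$, therefore give

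$$B\cong F[t]/(t^m)\otimes B/(y_1).$$

Since $\dim Z(B)=|\operatorname{Par}(B)|>m$, the second factor is not simple. Taking $m=p$ for $p=2,3$ gives defect $p$. ∎

## References

[AHSW] S. Ariki, B. Hudak, L. Song and Q. Wang, *Representation type of higher level cyclotomic quiver Hecke algebras in affine type C*, arXiv:2402.09940.

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).

[Bo] R. Borcherds, *Vertex algebras, Kac–Moody algebras, and the Monster*, Proc. Nat. Acad. Sci. USA 83 (1986).

[BK] J. Brundan and A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[CL] N. N. Chan and K.-H. Li, *Diagonal elements and eigenvalues of a real symmetric matrix*, J. Math. Anal. Appl. 91 (1983).

[CJ1] M. Chlouveraki and N. Jacon, *Schur elements for the Ariki–Koike algebra and applications*, J. Algebraic Combin. 35 (2012).

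[CJ2] M. Chlouveraki and N. Jacon, *Defect in cyclotomic Hecke algebras*, arXiv:2105.08580.

[CR] J. Chuang and R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).

[Co] J. Cohen, *An exceptional splitting of Khovanov's arc algebras in characteristic 2*, arXiv:2209.01705.

[DJ] R. Dipper and G. James, *Representations of Hecke algebras of type $B_n$*, J. Algebra 146 (1992).

[DJM] R. Dipper, G. James and A. Mathas, *Cyclotomic $q$-Schur algebras*, Math. Z. 229 (1998).

[DM] R. Dipper and A. Mathas, *Morita equivalences of Ariki–Koike algebras*, Math. Z. 240 (2002).

[DR] J. Du and H. Rui, *Ariki–Koike algebras with semisimple bottoms*, Math. Z. 234 (2000); arXiv:math/9902087.

[Fa] M. Fayers, *Weights of multipartitions and representations of Ariki–Koike algebras*, Adv. Math. 206 (2006).

[HL] A. Hoffnung and A. Lauda, *Nilpotency in type A cyclotomic quotients*, J. Algebraic Combin. 32 (2010).

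[HM] J. Hu and A. Mathas, *Decomposition numbers for Hecke algebras of type $G(r,p,n)$: the $(\varepsilon,q)$-separated case*, Proc. London Math. Soc. 104 (2012).

[HMSW] J. Hu, A. Mathas, L. Shi and B. Webster, *The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties*, arXiv:2610.25101.

[HS] J. Hu and F. Stoll, *On double centralizer properties between quantum groups and Ariki–Koike algebras*, J. Algebra 275 (2004).

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KK] S.-J. Kang and M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).

[KM] A. Kleshchev and R. Muth, *Affine zigzag algebras and imaginary strata for KLR algebras*, Trans. Amer. Math. Soc. 371 (2019).

[LM] S. Lyle and A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007).

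[MM] G. Malle and A. Mathas, *Symmetric cyclotomic Hecke algebras*, J. Algebra 205 (1998).

[MN] K. McGerty and T. Nevins, *Kirwan surjectivity for quiver varieties*, Invent. Math. 212 (2018).

[MRY] R. Moody, S. Eswara Rao and T. Yokonuma, *Toroidal Lie algebras and vertex representations*, Geom. Dedicata 35 (1990).

[N1] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998).

[N2] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).

[NY] H. Nakajima and K. Yoshioka, *Instanton counting on blowup. I*, Invent. Math. 162 (2005).

[Ri] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

[SVV] P. Shan, M. Varagnolo and E. Vasserot, *On the center of quiver Hecke algebras*, Duke Math. J. 166 (2017).

[SW] T. Shoji and K. Wada, *Cyclotomic $q$-Schur algebras associated to the Ariki–Koike algebra*, arXiv:0707.1733.
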